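# Fusion categories generated by an object of dimension less than two

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the fusion categories tensor generated by an arbitrary object of Frobenius–Perron dimension $2\cos(\pi/h)$, for all $h\ge7$, except for objects of type $E_6$ at $h=12$. No self-duality, commutativity or unitarity is assumed. We show that a fusion category generated by an object of dimension $\sqrt2$ is nilpotent. We also prove that two distinct simple non-pointed tensor subcategories either commute or are free, unless both are Fibonacci categories.

## 1. Introduction

We work over $\mathbb C$. Let a fusion category $\mathcal E$ be tensor generated by an object $X$ of Frobenius–Perron dimension $\delta\in(1,2)$. Then $\delta=2\cos(\pi/h)$. The principal graph of $X$, called its *type*, is $A_{h-1}$, $D_{2n}$ ($h=4n-2$), $E_6$ ($h=12$) or $E_8$ ($h=30$). The problem is to classify these categories.

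### Previous results

For self-dual $X$ the answer is the classical ADE–tadpole list, and the braided case is due to Fröhlich and Kerler [FK]. The strongest general result is Edie-Michell's [EM1]. He listed the categories whose adjoint subcategory $\mathcal E_{\rm ad}$ is generated by $X\otimes X^*$. We call such pairs $(\mathcal E,X)$ *basic*. He posed the problem of removing this hypothesis.

To our knowledge, this has been done only for the golden ratio (type $A_4$). Edie-Michell [EM2] treated the unitary case, building on [IMP, L]. He and Liu [HL1] gave an independent treatment without assuming unitarity of the ambient category. They also classified categories generated by copies of the Fibonacci category, and proposed doing the same for other seed categories [HL2].

Write $\mathcal T_n$ for an adjoint category of type $A_{2n}$. Edie-Michell noted that the other odd values of $h$ would require the finite quotients of the free product $\mathcal T_n*\mathcal T_n$, a problem which "appears completely out of reach" [EM2, §3]. He also asked about $\delta=\sqrt2$.

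### New results

Let $(\mathcal F,V)$ be basic, with universal grading group $\mathbb Z_L$. Let $m\ge1$ and let $N$ be a multiple of $mL$. Form $\mathcal F^{\boxtimes m}\rtimes\mathbb Z_N$, where the generator $t$ of $\mathbb Z_N$ permutes the factors cyclically: $u^{(j)}t=t\,u^{(j+1)}$. Define $\mathcal W(\mathcal F,m,N)$ as the subcategory generated by
$$\Xi=(1\boxtimes\dots\boxtimes1\boxtimes V)\,t .$$
It is $\mathbb Z_N$-graded with trivial component $\mathcal F_{\rm ad}^{\boxtimes m}$, and $\Xi$ has the same dimension as $V$.

A *twist* of a graded category multiplies its associator by a 3-cocycle of the grading group. To *divide* $\mathcal W$ by a group $G$ of invertible objects means to pass to modules over a connected étale algebra in $Z(\mathcal W)$ with underlying object $\bigoplus_{g\in G}g$.

**Theorem A.** Let $\mathcal E$ be generated by $X$ as above, with universal grading group $\mathbb Z_M$.

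1. If $X$ has type $A_{2n}$ ($n\ge3$), $D_{2n}$ ($n\ge4$) or $E_8$, then $\mathcal E$ is a twist of $\mathcal W(\mathcal F,m,M)$ for some $m$ and some basic pair of that type. In type $A_{2n}$, this says that $\mathcal E$ is a twist of $\mathcal T_n^{\boxtimes m}\rtimes\mathbb Z_M$ with $m\mid M$.

2. If $X$ has type $A_{2n+1}$ ($n\ge3$), then $\mathcal E$ is obtained from some $\mathcal W(\mathcal F,m,N)$, with $\mathcal F$ basic of that type, by dividing twice. The first division is by a proper shift-invariant subgroup of the group $(\mathbb Z/2)^m$ of invertible objects of $\mathcal F_{\rm ad}^{\boxtimes m}$. The second is by a cyclic group.

3. If $X$ has type $D_6$, then $\mathcal E_{\rm ad}\simeq\mathrm{Fib}^{\boxtimes m}$, where $\mathrm{Fib}$ is one of the two Fibonacci categories and $m=p+q$ with $p,q\ge1$. The class of the degree one component in $\mathrm{BrPic}(\mathrm{Fib}^{\boxtimes m})=S_m\times S_m$ is, up to exchanging the entries,
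$$\big((1\cdots p)(p+1\cdots m),\ (1\cdots m)\big).$$
Such an extension exists exactly when $\mathrm{lcm}(p,q,m)\mid M$, and it is unique up to a twist.

Conversely, every category listed is generated by an object of the corresponding dimension.

The basic pairs are listed in [EM1, Theorem 1.1]. So Theorem A solves the problem for every $h\ge7$ other than $12$, and for type $A_{11}$ at $h=12$.

**Theorem B.** Let $X$ have type $A_3$ or $D_4$, and put $p=\delta^2\in\{2,3\}$. Then $\mathcal E_{\rm ad}$ is the representation category of a semisimple Hopf algebra of $p$-power dimension. In particular, $\mathcal E$ is nilpotent and $\mathcal E_{\rm ad}$ is group-theoretical.

Call a tensor category *simple* if its only tensor subcategories are $\mathrm{Vec}$ and itself. Call two subcategories *free* if every nonempty alternating product of their nontrivial simple objects is simple and nontrivial.

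**Theorem C.** Let $\mathcal A\ne\mathcal B$ be simple non-pointed subcategories of a semisimple tensor category, possibly of infinite rank. Unless both are Fibonacci categories, either they are free or they generate $\mathcal A\boxtimes\mathcal B$.

Moreover, every fusion quotient of $\mathcal T_{n_1}*\dots*\mathcal T_{n_k}$ with all $n_i\ge3$ is the Deligne product of some of the factors.

**What is not done.** Types $A_5$ and $E_6$ remain open. Theorem B is a structure theorem rather than a list. We do not decide when two entries in Theorem A are equivalent.

**Method.** The idea comes from Izumi, Morrison and Penneys [IMP, §3]. They find the shortest relation between alternating words, show that its middle part carries trivalent vertices from one side to the other, and obtain an obstruction by evaluating one diagram in two ways. We call such a middle part a *link*, and we apply the same scheme to the powers of $X$. The two evaluations appear in Proposition 6.1. Lemma 3.1 is an analogue of Goursat's lemma, and plays the role that the exchange condition plays in [HL2].

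## 2. Preliminaries

Subcategories are full and closed under sums, summands, tensor products and duals. We write:

- $uv$ for $u\otimes v$, and $\bar u$ for a dual;
- $u=v$ for isomorphism, and $u\le v$ for "is a summand of";
- $\langle u,v\rangle=\dim\mathrm{Hom}(u,v)$;
- $\langle u\rangle$ for the subcategory generated by $u$;
- $d$ for Frobenius–Perron dimension.

Put $\mathcal C=\langle X\bar X\rangle$ and $\mathcal D=\langle\bar XX\rangle$. Let $\mathcal M$ consist of the summands of objects $cX$ with $c\in\mathcal C$. We use the following standard facts; see [EGNO] for background.

**(P1)** Let $Q$ be the algebra $X\bar X$. The functors $u\mapsto u\bar X$ and $u\mapsto Xu\bar X$ identify $\mathcal E$ with $\mathcal E_Q$ and, monoidally, with ${}_Q\mathcal E_Q$. They identify $\mathcal M$ with $\mathcal C_Q$ and $\mathcal D$ with ${}_Q\mathcal C_Q$. Thus $\mathcal M$ is an invertible $\mathcal C$–$\mathcal D$ bimodule category, and $d(\mathcal C)=d(\mathcal D)$.

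**(P2)** The categories $\mathcal C,\mathcal D,\mathcal M$ have the fusion rules of the ADE subfactor of the given type [I]. For the non-unitary setting, see the argument of Morrison and Snyder in the proof of [EM1, Theorem 2.13]. Except in type $D_4$, we have $X\bar X=1+x$ and $\bar XX=1+y$ with $x,y$ simple and self-dual.

Call the types in Theorem A(1) and (2) *generic*. For these, the fusion rules give:

- $\mathcal C$ has a largest proper subcategory $\mathcal R$. It is $\mathrm{Vec}$ in types $A_{2n}$ and $D_{2n}$, pointed of rank two in type $A_{2n+1}$, and Fibonacci in type $E_8$.
- $x^2=1+x+x_4$, where $x$ and $x_4$ are simple and lie outside $\mathcal R$.
- Each simple object of $\mathcal M$ has dimension $1$ or at least $\delta$.

For the first point, note that $u\bar u$ contains $x$ or $x_4$ for every simple $u\notin\mathcal R$, and that $x\le x_4^2$.

**(P3)** Every simple object is a summand of a power of $X$. So the universal grading is cyclic, with $X$ of degree one, and $\mathcal E_{\rm ad}$ is generated by the objects $X^n\bar X^n$. In particular, a subcategory $\mathcal B\subseteq\mathcal E_{\rm ad}$ with $X\mathcal B\bar X\subseteq\mathcal B$ equals $\mathcal E_{\rm ad}$.

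**(P4)** [ENO2] Let $\mathcal B$ be a fusion category, and let $I$ be the group of invertible objects of $Z(\mathcal B)$. Then $\mathrm{BrPic}(\mathcal B)=\mathrm{Aut}^{\rm br}Z(\mathcal B)$. A homomorphism $\mathbb Z_L\to\mathrm{BrPic}(\mathcal B)$ comes from a graded extension if and only if a natural obstruction in $H^3(\mathbb Z_L,I)$ vanishes; the second obstruction lies in $H^4(\mathbb Z_L,\mathbb C^\times)=0$. The first obstruction vanishes after inflation to a suitable multiple of $L$. If $I$ is trivial, the extension exists and is unique up to a twist.

**(P5)** [BN, §5] A dominant tensor functor $\Psi:\mathcal W\to\mathcal E$ between fusion categories is the free module functor of a connected étale algebra in $Z(\mathcal W)$. Its underlying object is $\bigoplus_u\langle\Psi u,1\rangle\,u$, summed over simple $u$.

## 3. Links

Lemmas 3.1 and 3.3 hold in any semisimple tensor category.

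Call $w$ *left $\mathcal A$-free* if $w$ is simple and $1$ is the only simple summand of $w\bar w$ in $\mathcal A$. By Frobenius reciprocity, this means that $a\mapsto aw$ is fully faithful on $\mathcal A$. If $wu$ is left $\mathcal A$-free, so is $w$, because $w\bar w\le wu\bar u\bar w$.

Define *right $\mathcal B$-free* in the same way using $\bar ww$. Call $w$ *$(\mathcal A,\mathcal B)$-free* if it is left $\mathcal A$-free and right $\mathcal B$-free.

An object $q\ne1$ of $\mathcal B$ is *primitive in $\mathcal B$* if it contains $1$ exactly once and each of its other simple summands generates $\mathcal B$. An object $\ell\in\mathcal B$ is *regular in $\mathcal B$* if $\ell\bar\ell$ and $\bar\ell\ell$ are primitive in $\mathcal B$. A regular object of $\mathcal B$ is $(\mathcal H,\mathcal H)$-free whenever $\mathcal B\not\subseteq\mathcal H$.

By (P2), $X\bar X$ and $\bar XX$ are primitive in $\mathcal C$ and $\mathcal D$ in all types, and $x$ is regular in $\mathcal C$ in the generic types.

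**Lemma 3.1.** Let $w$ be $(\mathcal A,\mathcal B)$-free. Put
$$\mathcal A_w=\{a\in\mathcal A: aw\in w\mathcal B\},\qquad \mathcal B_w=\{b\in\mathcal B: wb\in\mathcal Aw\}.$$

(a) These are subcategories. There is a tensor equivalence $\varphi:\mathcal A_w\to\mathcal B_w$ with natural isomorphisms $aw\cong w\varphi(a)$ compatible with tensor products.

(b) If $\ell\bar\ell$ is primitive in $\mathcal B$, then $w\ell$ is left $\mathcal A$-free if and only if $\mathcal B_w\ne\mathcal B$. If $\bar\ell\ell$ is primitive in $\mathcal A$, then $\ell w$ is right $\mathcal B$-free if and only if $\mathcal A_w\ne\mathcal A$.

*Proof.* (a) The fully faithful functors $a\mapsto aw$ and $b\mapsto wb$ identify both $\mathcal A_w$ and $\mathcal B_w$ with $\mathcal Aw\cap w\mathcal B$, which is closed under sums and summands. This defines $\varphi$. The isomorphisms $aa'w\cong aw\varphi(a')\cong w\varphi(a)\varphi(a')$ give closure under products and, by full faithfulness, the tensor structure. Closure under duals follows from $\langle aw,wb\rangle=\langle w\bar b,\bar aw\rangle$ for simple $a,b$.

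(b) For simple $a\in\mathcal A$ we have $\langle a,w\ell\bar\ell\bar w\rangle=\langle aw,w\ell\bar\ell\rangle$. This equals $\langle\varphi(a),\ell\bar\ell\rangle$ if $a\in\mathcal A_w$, and $0$ otherwise. Now use primitivity. The second statement is symmetric. ∎

Call $w$ a *link from $\mathcal A$ to $\mathcal B$* if it is $(\mathcal A,\mathcal B)$-free, $\mathcal A_w=\mathcal A$ and $\mathcal B_w=\mathcal B$. The last two conditions are equivalent when $\mathcal A$ and $\mathcal B$ are fusion categories of equal dimension, or are both simple and nontrivial. In those cases, (b) says that freeness is lost exactly when a link is extended.

**Lemma 3.2.** Suppose that the inclusions of fusion subcategories $\mathcal A_i\subseteq\mathcal E$ extend to a tensor functor $\mathcal A_1\boxtimes\dots\boxtimes\mathcal A_k\to\mathcal E$. If a subcategory $\mathcal B$ with a regular object $\ell$ lies in the subcategory they generate, then $\mathcal B\subseteq\mathcal A_i$ for some $i$.

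*Proof.* By induction we may take $k=2$. Then $\ell\le uv$ for simple $u\in\mathcal A_1$ and $v\in\mathcal A_2$. If $\mathcal B$ lies in neither factor, then $\ell$ is $(\mathcal A_1,\mathcal A_2)$-free, so $\bar u\ell$ and $\ell\bar v$ are simple. Reciprocity gives $\bar u\ell=v$ and $\ell\bar v=u$. Hence $d(\ell)=1$, a contradiction. ∎

**Lemma 3.3.** Let $\mathcal B=\langle\ell\bar\ell\rangle$, where $\ell\in\mathcal B$ is $(\mathcal H,\mathcal H)$-free.

(a) Let $\widehat{\mathcal H}$ be the tensor category of objects of $\mathcal H$ equipped with a half-braiding with $\mathcal B$. The forgetful functor $\widehat{\mathcal H}\to\mathcal H$ is fully faithful. In particular, such half-braidings are unique.

(b) Suppose that $\mathcal H$ is generated by objects $u\bar u$, where each $u$ is a link from $\mathcal B$ to $\mathcal B$. Then the inclusions extend to a tensor functor on $\mathcal H\boxtimes\mathcal B$.

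(For trivially intersecting subcategories, compare [ENO3].)

*Proof.* (a) By rigidity, it suffices to show that every morphism $1\to W$ is compatible with any half-braiding $e$ on $W\in\mathcal H$. Write $W=W_1\oplus W'$, where $W_1$ is the $1$-isotypic part.

By freeness, $\ell$ occurs in neither $W'\ell$ nor $\ell W'$. So $e_\ell$ commutes with the projection onto $W_1$. The same holds for $e_{\bar\ell}$, and hence for $e_b$ for all $b\in\mathcal B$.

For simple $b$, the restriction of $e_b$ to $W_1$ is an invertible operator $\varepsilon_b$ on $\mathrm{Hom}(1,W)$. We have $\varepsilon_1=1$, and $\varepsilon_{b''}=\varepsilon_{b'}\varepsilon_b$ whenever $b''\le bb'$. So all summands of $\ell\bar\ell$ have $\varepsilon=1$. They generate $\mathcal B$, so $\varepsilon$ is trivial.

(b) The isomorphisms $bu\cong u\varphi(b)$ have mates $\bar ub\to\varphi(b)\bar u$, also compatible with tensor products. For simple $b$ these are nonzero maps between simple objects, hence isomorphisms. The composites $u\bar ub\cong u\varphi(b)\bar u\cong bu\bar u$ form a half-braiding. So the functor in (a) is an equivalence, and its inverse supplies the required tensor structure. ∎

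## 4. Proof of Theorem C

Neither $\mathcal A$ nor $\mathcal B$ has a nontrivial invertible object. Their nontrivial simple objects, which we call *letters*, are therefore regular. A *word* is a nonempty alternating product of letters. Its left neighbour is whichever of $\mathcal A,\mathcal B$ does not contain its first letter, and its right neighbour is defined likewise. Freeness of a word and the link property refer to these neighbours.

Letters are free. By Lemma 3.1(b), if all words of some length are free and none is a link, then all words of the next length are free. So if there are no links, all words are simple. They are also non-invertible, so $\mathcal A$ and $\mathcal B$ are free.

Otherwise let $n$ be the least length of a link. Words of length at most $n$ are free, so words of length $n+1$ are simple.

*Every word of length $n$ is a link.* Let $\ell_1\cdots\ell_n$ be a link, and let $\ell_0$ be any letter of its left neighbour. Then $\ell_0\cdots\ell_n=\ell_1\cdots\ell_{n+1}$ for some letter $\ell_{n+1}$ of its right neighbour. Put $u=\ell_0\cdots\ell_{n-1}$ and $v=\ell_2\cdots\ell_{n+1}$, so that $u\ell_n=\ell_1v$.

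Reciprocity gives $\langle\bar\ell_1u,v\bar\ell_n\rangle=1$. Both entries are words of length $n+1$, so they are isomorphic. Hence
$$\ell_1\bar\ell_1u=\ell_1v\bar\ell_n=u\ell_n\bar\ell_n,$$
and $u$ is a link. Repeating this step with arbitrary new letters reaches every word of length $n$.

*The case $n\ge2$.* For any word of length $n+1$, the link property gives
$$\ell_0\cdots\ell_n=\ell_1\cdots\ell_{n+1}=\ell_2\cdots\ell_{n+2}.$$
Say $\ell_0,\ell_2\in\mathcal A$. Then $\ell_0w=\ell_2w'$, where $w$ and $w'$ are left $\mathcal A$-free. Since $w'\le\bar\ell_2\ell_0w$, we have $w'=ew$ for a simple $e\in\mathcal A$. Freeness of $w'$ forces $e\bar e=1$, so $e=1$ and $\ell_0=\ell_2$.

As $n\ge2$, the letters $\ell_0$ and $\ell_2$ were chosen independently. So $\mathcal A$ has only one letter, and the same holds for $\mathcal B$. Both are Fibonacci by [O].

*The case $n=1$.* Lemma 3.3 gives a tensor functor on $\mathcal A\boxtimes\mathcal B$. It is fully faithful because $\mathcal A\cap\mathcal B=\mathrm{Vec}$.

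*Quotients of free products.* Every tensor functor from $\mathcal T_n$ to a fusion category is fully faithful. Indeed, its image is $\langle V\bar V\rangle$ with $d(V)=2\cos(\pi/(2n+1))$. The only possible type is $A_{2n}$, so the image has the same dimension as $\mathcal T_n$.

Two distinct images in a fusion category cannot be free, since simple objects have bounded dimension. So the letters of each are links from the other to itself. Adjoin the distinct images one at a time. By Lemma 3.2, each meets the product of the previous ones trivially. Lemma 3.3 then gives the next Deligne product. ∎

## 5. The first relation among the powers of $X$

The unit is $(\mathcal D,\mathcal C)$-free. If $X^j$ is $(\mathcal D,\mathcal C)$-free and is not a link, then $X^{j+1}$ is $(\mathcal D,\mathcal C)$-free by Lemma 3.1(b). Simple objects have bounded dimension, so there is a least $r\ge0$ such that
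$$X^r\text{ is a link from }\mathcal D\text{ to }\mathcal C.$$
All $X^j$ with $j\le r$ are $(\mathcal D,\mathcal C)$-free. The object $Y=X^{r+1}$ is simple, because $\langle Y,Y\rangle=\langle\bar XX\,X^r,X^r\rangle=1$.

**Proof of Theorem B.** Here $\mathcal C$ and $\mathcal D$ are pointed of rank $p$. The objects $X\bar X$ and $\bar XX$ are the sums of all their simple objects, and $X\bar XX=pX$. The link gives $\bar XX\,X^r=X^r\,X\bar X$, that is, $\bar XY=Y\bar X$. Therefore
$$X^n\bar X^nY=X^{n-1}(X\bar XY)\bar X^{n-1}=p\,X^{n-1}\bar X^{n-1}Y=\dots=p^nY .$$
By (P3), every object of $\mathcal E_{\rm ad}$ sends $Y$ to a multiple of $Y$.

The graded component containing $Y$ is an indecomposable $\mathcal E_{\rm ad}$-module category, so $Y$ is its only simple object. Thus $\mathcal E_{\rm ad}$ has a fiber functor, and $d(\mathcal E_{\rm ad})=d(Y)^2=p^{r+1}$. Fusion categories of prime power dimension are nilpotent [ENO1, Theorem 8.28], and the integral ones are group-theoretical [DGNO]. ∎

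From now on the type is generic or $D_6$. We need two more tools.

**Lemma 5.1 (cancellation).** If $u\ne v$ are simple and $Xu=Xv$, then $u\le yv$ and $v$ is not left $\mathcal D$-free. Symmetrically, if $uX=vX$, then $v$ is not right $\mathcal C$-free.

*Proof.* We have $0<\langle Xu,Xv\rangle=\langle u,v+yv\rangle$, so $u\le yv$. If $v$ were left $\mathcal D$-free, then $yv$ would be simple, of dimension greater than $d(v)=d(u)$. ∎

**Lemma 5.2 (transport).** Suppose that $X$ is left $\mathcal H$-free and that the inclusions extend to a tensor functor $\mathcal H\boxtimes\mathcal C\to\mathcal E$. Then there is a tensor functor $\mathcal H\boxtimes\mathcal D\to\mathcal E$ that is the inclusion on $\mathcal D$. Its restriction $T$ to $\mathcal H$ is fully faithful and satisfies $uX=X\,T(u)$. Moreover,
$$\mathcal H\boxtimes\mathcal M\to\mathcal E,\qquad u\boxtimes U\mapsto uU,$$
is an $(\mathcal H\boxtimes\mathcal C,\mathcal H\boxtimes\mathcal D)$-bimodule functor.

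*Proof.* Apply the given functor to bimodules and to right modules over $1\boxtimes Q$, and use (P1). This gives everything except full faithfulness. Tensor functors are faithful, and
$$\langle Tu,Tv\rangle\le\langle X\,Tu,X\,Tv\rangle=\langle uX,vX\rangle=\langle u,v\rangle.\qquad∎$$

## 6. The generic types

### 6.1 Two evaluations

**Proposition 6.1.** Let $1\le i\le r$, and let $X^i$ be a link from some subcategory $\mathcal A$ to $\mathcal C$. Define $a\in\mathcal A$ by $aX^i=X^ix$. Then $a$ is a link from $\mathcal C$ to $\mathcal C$.

*Proof.* We use Lemma 3.1(b) throughout. The object $a$ is self-dual and regular in $\mathcal A$, and $d(\mathcal A)=d(\mathcal C)$. Since $X$ is left $\mathcal A$-free, $\mathcal A\ne\mathcal C$. Thus $a$ is $(\mathcal C,\mathcal C)$-free and $x$ is $(\mathcal A,\mathcal A)$-free.

For $l<i$, the object $X^l$ is $(\mathcal A,\mathcal C)$-free. It is not a link, because $X^{l+1}$ is left $\mathcal A$-free. Hence $aX^l$ is right $\mathcal C$-free.

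Assume that $a$ is not a link from $\mathcal C$ to $\mathcal C$.

*Step 1.* The object $aX^i=X^ix$ begins with $X$, so it is not left $\mathcal C$-free. Choose $j<i$ such that $aX^j$ is left $\mathcal C$-free and $aX^{j+1}$ is not. Then $aX^j$ is a link from $\mathcal C$ to $\mathcal C$, and $j\ge1$ by assumption. So there is a regular $x'\in\mathcal C$ with
$$xaX^j=av,\qquad v=X^jx'.$$
The object $v$ is left $\mathcal A$-free, because $X^j$ is not a link from $\mathcal A$ to $\mathcal C$.

For $l<j$, the object $aX^l$ is $(\mathcal C,\mathcal C)$-free and is not a link. So $xaX^l$ is right $\mathcal C$-free.

*Step 2.* The object $xa$ is left $\mathcal A$-free. Otherwise $x$ is a link from $\mathcal A$ to $\mathcal A$, so $xa=a'x$ with $a'$ self-dual. Taking duals gives $ax=xa'$. Then $x^2a=xa'x=ax^2$, which makes $a$ a link from $\mathcal C$ to $\mathcal C$.

On the other hand, $xaX^j=av$ is not left $\mathcal A$-free. Choose $l<j$ such that $z=xaX^l$ is left $\mathcal A$-free and $zX$ is not. Then $z$ is a link from $\mathcal A$ to $\mathcal C$, and
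$$zX^{s+1}=av,\qquad s=j-l-1\ge0 .$$

*Step 3.* For $\mathcal K\in\{\mathcal A,\mathcal C,\mathcal M\}$, put $R_{\mathcal K}=\sum d(u)\,u\in K_0(\mathcal E)\otimes\mathbb R$, summed over the simple objects of $\mathcal K$. Reciprocity gives $R_{\mathcal C}X=\delta R_{\mathcal M}$ and $R_{\mathcal A}a=d(a)R_{\mathcal A}$. Since $z$ is a link, $zR_{\mathcal C}=R_{\mathcal A}z$.

Evaluate $zR_{\mathcal C}X^{s+1}$ in two ways, either absorbing $R_{\mathcal C}$ into $X$ or passing it through $z$:
$$\delta\,zR_{\mathcal M}X^s\;=\;zR_{\mathcal C}X^{s+1}\;=\;R_{\mathcal A}\,av\;=\;(\delta^2-1)R_{\mathcal A}v .$$
Since $v$ is left $\mathcal A$-free, it has coefficient $1$ in $R_{\mathcal A}v$. Comparing coefficients of $v$ gives
$$\delta-\delta^{-1}=\sum_{U\in\mathrm{Irr}\,\mathcal M}\langle zUX^s,v\rangle\,d(U).$$
Now $\delta\ge2\cos(\pi/7)>1.8$, so the left side lies strictly between $1$ and $3/2$. By (P2), each $d(U)$ is $1$ or at least $\delta$. This is a contradiction. ∎

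In types $A_4$ and $E_6$ the number $\delta-\delta^{-1}$ equals $1$ and $\sqrt2$ respectively, and $\mathcal M$ does contain an object of that dimension. In types $A_5$ and $E_6$ the object $x$ is not regular. This is why the argument does not cover these types.

### 6.2 Commuting copies of $\mathcal C$

Put $m=r+1$.

**Proposition 6.2.** There are distinct subcategories $\mathcal C_1=\mathcal D,\mathcal C_2,\dots,\mathcal C_m=\mathcal C$ with the following properties.

1. $X^{m-j}$ is a link from $\mathcal C_j$ to $\mathcal C$.
2. The inclusions extend to a tensor functor $\Phi:\mathcal C_1\boxtimes\dots\boxtimes\mathcal C_m\to\mathcal E$. It is unique up to isomorphism, and dominant onto $\mathcal E_{\rm ad}$.
3. Lemma 5.2 applies to the subcategory $\mathcal H$ generated by $\mathcal C_1,\dots,\mathcal C_{m-1}$, and $T(\mathcal C_j)=\mathcal C_{j+1}$ for $j<m$.

*Proof.* Suppose that $\mathcal C_1,\dots,\mathcal C_j$ have been constructed for some $j<m$. Assume that they satisfy (1) and that their inclusions extend to their Deligne product. Let $\mathcal H_j$ be the subcategory they generate.

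For $k\le j$, the object $X$ is left $\mathcal C_k$-free, so $\mathcal C\not\subseteq\mathcal C_k$. By Lemma 3.2, $\mathcal C\not\subseteq\mathcal H_j$. Hence $x$ is $(\mathcal H_j,\mathcal H_j)$-free and $X$ is left $\mathcal H_j$-free.

Define $a_k\in\mathcal C_k$ by $a_kX^{m-k}=X^{m-k}x$. By Proposition 6.1, each $a_k$ is a link from $\mathcal C$ to $\mathcal C$. The objects $a_k^2$ generate $\mathcal H_j$. So Lemmas 3.3 and 5.2 apply to $\mathcal H_j$.

By uniqueness of half-braidings, the resulting $T$ extends the one from the previous step. Put $\mathcal C_{j+1}=T(\mathcal C_j)$. The functor on $\mathcal H_j\boxtimes\mathcal D$ shows that the inclusions of $\mathcal C_1,\dots,\mathcal C_{j+1}$ extend to their Deligne product.

We check (1) for $\mathcal C_{j+1}$. Put $i=m-j$. For simple $e\ne1$ in $\mathcal C_j$,
$$\langle T(e)X^{i-1},X^{i-1}\rangle\le\langle eX^i,X^i\rangle=0 .$$
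So $X^{i-1}$ is $(\mathcal C_{j+1},\mathcal C)$-free. Also $X\cdot T(a_j)X^{i-1}=X\cdot X^{i-1}x$, and $X^{i-1}x$ is left $\mathcal D$-free because $i-1<r$. Lemma 5.1 gives $T(a_j)X^{i-1}=X^{i-1}x$. Since $x$ generates $\mathcal C$, the object $X^{i-1}$ is a link.

At the last step, $1$ is a link from $\mathcal C_m$ to $\mathcal C$, so $\mathcal C_m=\mathcal C$. The $\mathcal C_j$ are distinct, because $X^n$ is left $\mathcal C_j$-free exactly when $n\le m-j$.

A tensor functor extending the inclusions is determined by the half-braidings between pairs of factors. These are unique by Lemma 3.3(a), since a regular object of one factor is free for every other factor.

Finally, let $\mathcal B\subseteq\mathcal E_{\rm ad}$ be the subcategory generated by all the $\mathcal C_j$. Its simple objects are summands of objects $T(u)e$ with $u\in\mathcal H$ and $e\in\mathcal D$. We have $XT(u)e\bar X=u\,Xe\bar X\in\mathcal B$. So $\mathcal B=\mathcal E_{\rm ad}$ by (P3). ∎

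**Lemma 6.3.** In types $A_{2n}$, $D_{2n}$ and $E_8$, the functor $\Phi$ is fully faithful. In type $A_{2n+1}$, the simple $u$ with $1\le\Phi(u)$ are invertible, and they form a proper shift-invariant subgroup $K\subset(\mathbb Z/2)^m$.

*Proof.* Let $1\le u_1\cdots u_m$ with $u_j\in\mathcal C_j$ simple. Then $\bar u_j$ lies in the subcategory generated by the other factors. By Lemma 3.2, that subcategory does not contain $\mathcal C_j$. So $u_j$ lies in the largest proper subcategory $\mathcal R_j$ of $\mathcal C_j$. This settles types $A_{2n}$ and $D_{2n}$.

In type $E_8$, write $\mathcal R_j=\langle\rho_j\rangle$. Suppose that $\rho_i=\rho_j=\rho$ with $i\ne j$. Then $\Phi$ gives $\rho$ a half-braiding with $\mathcal C_i$ and one with $\mathcal C_j$, and they restrict to mutually reverse braidings on $\langle\rho\rangle$. By Lemma 3.3(a), an equivalence $\mathcal C_i\simeq\mathcal C_j$ carries one to the other. But a braided Fibonacci category is not equivalent to its reverse, because its braiding acts on $1\le\rho^2$ by a non-real root of unity. So the $\rho_j$ are distinct. Each is regular in $\mathcal R_j$, so by Lemma 3.2 no nonempty product of distinct $\rho_j$ contains $1$.

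In type $A_{2n+1}$, write $\mathcal R_j=\langle g_j\rangle$. The group $K$ is proper because $g_1\ne1$. We have $g_jX=Xg_{j+1}$, with indices modulo $m$. Also $Xg=X$ forces $g=1$ for invertible $g$, since then $g\le\bar XX$. So $K$ is shift-invariant. ∎

### 6.3 Proof of Theorem A(1) and (2)

Identify $\mathcal C_j$ with $\mathcal C$ through $T^{m-j}$. In particular $\mathcal D$ is identified with $\mathcal C$, so $\mathcal M$ becomes an invertible $\mathcal C$-bimodule category.

By (P4), for some $L$ there is a $\mathbb Z_L$-extension $\mathcal F$ of $\mathcal C$ with $\mathcal F_1=\mathcal M$. Let $V\in\mathcal F_1$ be the object $X$. Then $V\bar V$ is the internal endomorphism algebra of $X$, namely $1+x$. So $(\mathcal F,V)$ is basic, of the same type as $X$.

Let $\mathcal W=\mathcal W(\mathcal F,m,mL)$. Then
$$\mathcal W_0=\mathcal C^{\boxtimes m},\qquad\mathcal W_1=(\mathcal C^{\boxtimes(m-1)}\boxtimes\mathcal M)\,t .$$
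Lemma 5.2 gives a $\mathcal W_0$-bimodule functor
$$\Phi_1:\mathcal W_1\to\mathcal E_1,\qquad\Phi_1(\Xi)=X .$$
By the uniqueness in Proposition 6.2(2), both actions of $\mathcal W_0$ on $\mathcal E_1$ are through $\Phi$.

**Part (1).** Here $\Phi$ is an equivalence onto $\mathcal E_{\rm ad}$. Since $\Phi(\Xi\bar\Xi)=X\bar X$, we have
$$\langle u\Xi,u'\Xi\rangle=\langle\Phi(u)X,\Phi(u')X\rangle\qquad(u,u'\in\mathcal W_0).$$
So $\Phi_1$ is an equivalence too.

The category $\mathcal C$ has no nontrivial invertible objects and has trivial universal grading. So the centres of $\mathcal C$ and $\mathcal C^{\boxtimes m}$ have no nontrivial invertible objects. By (P4), we may take $L$ to be the order of $\mathcal M$ in $\mathrm{BrPic}(\mathcal C)$.

The bimodule $\mathcal W_1$ permutes the factors of $Z(\mathcal C)^{\boxtimes m}$ cyclically, and its $m$-th power is the external product of $m$ copies of $\mathcal M$. So it has order $mL$, and $mL\mid M$. Now $\mathcal E$ and $\mathcal W(\mathcal F,m,M)$ are $\mathbb Z_M$-extensions with the same degree one bimodule. By (P4), they differ by a twist.

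In type $A_{2n}$, the basic categories are twists of $\mathcal T_n\boxtimes\mathrm{Vec}_{\mathbb Z_k}$ [EM1, Theorem 1.1]. So $\mathcal M$ is the trivial bimodule, $L=1$ and $\mathcal F=\mathcal T_n$.

**Part (2).** We first construct a dominant tensor functor $\mathcal W(\mathcal F,m,N)\to\mathcal E$ for some $N$.

Consider the monoidal category
$$\mathcal W^+=\bigoplus_{n\ge0}\mathcal W_{n\bmod mL}.$$
Multiplication identifies its degree $n$ part with the $n$-th relative tensor power of $\mathcal W_1$ over $\mathcal W_0$ [ENO2, Theorem 6.1]. So $\Phi$ and $\Phi_1$ extend to a monoidal functor $\Phi^+:\mathcal W^+\to\mathcal E$.

Let $z$ be the unit of $\mathcal W$ placed in degree $mL$, with its evident half-braiding $c_{z,u}$. We have $\Xi^{mL}=uz$ for some $u\in\mathcal W_0$ of dimension $\delta^{mL}$. So $\Phi^+(z)$ has dimension $1$. After replacing $z$ by a power, we may choose an isomorphism $f:\Phi^+(z)\to1$. Then
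$$\alpha_u=(1\otimes f)\,\Phi^+(c_{z,u})\,(f^{-1}\otimes1)$$
defines a monoidal automorphism of $\Phi^+$ with $\alpha_z=1$.

On each $\mathcal C_j$, the automorphism $\alpha$ is a character of the universal grading group, so it is trivial. On $\Xi$ it is a scalar $\lambda$, because $X$ is simple. Hence $\alpha$ equals $\lambda^n$ in degree $n$, and $\alpha_z=1$ shows that $\lambda$ is a root of unity. Replacing $(z,f)$ by its $k$-th power replaces $\alpha$ by $\alpha^k$. So we may assume $\alpha=1$.

Put $N=\deg z$. Represent $\mathcal W(\mathcal F,m,N)$ by the degrees $0,\dots,N-1$ of $\mathcal W^+$. Whenever a product has degree at least $N$, remove the factor $\Phi^+(z)$ using $f$. The condition $\alpha=1$ says that this is compatible with associativity. We obtain a tensor functor
$$\Psi:\mathcal W(\mathcal F,m,N)\to\mathcal E,\qquad\Psi(\Xi)=X,$$
which is dominant because $X$ generates $\mathcal E$.

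Let $A=\bigoplus A_n$ be the algebra of $\Psi$ given by (P5). The grading group is abelian, so $A_0$ is a central subalgebra. It is separable, being the algebra of $\Phi$. By Lemma 6.3, $A_0=\bigoplus_{g\in K}g$.

Let $\mathcal W'$ be the category of $A_0$-modules. Then $\Psi$ factors through a dominant tensor functor $\Psi':\mathcal W'\to\mathcal E$. The degree zero part of $A$ is the unit of $\mathcal W'$, so $\Psi'$ is fully faithful in degree zero. By reciprocity, it is fully faithful on each graded component.

Therefore every simple $u$ with $1\le\Psi'(u)$ satisfies $\Psi'(u)=1$, and there is at most one such $u$ in each degree. These objects are invertible and form a cyclic group. Applying (P5) to $\Psi'$ proves (2).

The converse for (1) and (2) holds because twists and dominant tensor functors preserve dimensions and generators. ∎

## 7. Type $D_6$

Call an object $s$ *Fibonacci* if $s^2=1+s$. In type $D_6$:

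- $\mathcal C$ has simple objects $1,a_1,a_2$ and $x=a_1a_2=a_2a_1$, with $a_1,a_2$ Fibonacci;
- $\mathcal D$ likewise has simple objects $1,c_1,c_2$ and $y=c_1c_2=c_2c_1$;
- $\mathcal M$ has two simple objects, $X$ and $a_1X=a_2X=Xc_1=Xc_2$.

Since $\mathcal C$ does not embed in a Fibonacci category, Lemma 3.1(b) gives the following for every Fibonacci $s$.

$(*)$ If $w$ is $(\langle s\rangle,\mathcal C)$-free, then $wX$ is left $\langle s\rangle$-free.

In particular, $X^l$ is left $\langle s\rangle$-free for $l\le r$. By symmetry it is also right $\langle s\rangle$-free.

**Lemma 7.1.** If $s$ is Fibonacci and $sY$ is not left $\mathcal C$-free, then $s$ commutes with $a_1$ and $a_2$.

*Proof.* Suppose that $as\ne sa$ for some $a\in\{a_1,a_2\}$. Then $s\notin\mathcal C$. We prove the following for $0\le l\le r$:

$(P_l)$ $sX^l$ is $(\mathcal C,\mathcal C)$-free, and $asX^l$ is $(\langle s\rangle,\mathcal C)$-free.

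For $l=0$, the first claim is clear. Lemma 3.1(b) and $as\ne sa$ show that $as$ is left $\langle s\rangle$-free. If $as$ were not right $\mathcal C$-free, then $as=sb$ for a Fibonacci $b\in\mathcal C$. Taking duals gives $sa=bs$, so $s^2b=sas=bs^2$. Then $sb=bs$, and hence $as=sa$, a contradiction.

Assume $(P_l)$. Since $asX^l$ is right $\mathcal C$-free, $sX^l$ is not a link from $\mathcal C$ to $\mathcal C$. So $sX^{l+1}$ is left $\mathcal C$-free. For $l=r$, this contradicts the hypothesis.

Let $l<r$. If $sX^{l+1}$ were not right $\mathcal C$-free, it would lie in $X^{l+1}\mathcal C$. It would then begin with $X$ and fail to be left $\mathcal C$-free. Next, $asX^{l+1}$ is left $\langle s\rangle$-free by $(*)$. If it were not right $\mathcal C$-free, it would lie in $sX^{l+1}\mathcal C$. It would then begin with $s$ and fail to be left $\langle s\rangle$-free. This proves $(P_{l+1})$. ∎

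A Fibonacci $s\notin\mathcal C$ commuting with $a_1$ and $a_2$ is a link from $\mathcal C$ to $\mathcal C$. Lemmas 3.3 and 5.2 then give a Fibonacci $T(s)$ with $sX=XT(s)$. By Lemma 5.1, $T$ is injective on such objects. It never takes the values $c_1,c_2$, by the same lemma and $Xc_i=a_1X$.

**The orbit of $c_1$ and $c_2$.** Put
$$S_0=\{c_1,c_2\},\qquad S_{n+1}=S_0\cup T(S_n\setminus\mathcal C).$$
We show inductively that $S_nY\subseteq YS_n$. By Lemma 7.1, this ensures that $S_{n+1}$ is defined. Note that $S_n\subseteq S_{n+1}$ and $S_nX\subseteq XS_{n+1}$.

For $n=0$, the link gives $c_iX^r=X^ra_j$ for some $j$. So $c_iY=Yc_1$.

Now let $s\in S_n\setminus\mathcal C$, with $sY=Yu$ and $u\in S_n$. Then
$$X\cdot T(s)X^r=X\cdot X^ru,$$
and both $T(s)X^r$ and $X^ru$ are simple. There are two cases.

- If they are equal, then $T(s)Y=X^ruX\in YS_{n+1}$.
- Otherwise Lemma 5.1 shows that $T(s)X^r\le yX^ru$ and that $X^ru$ is not left $\mathcal D$-free. By Lemma 3.1(b), $X^ru\in\mathcal DX^r$. So $T(s)X^r\in\mathcal DX^r$. Comparing dimensions gives $T(s)X^r=c_iX^r$ for some $i$, and hence $T(s)Y=Yc_1$.

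This completes the induction.

**The adjoint subcategory.** We claim that $S_n$ generates the Deligne product of the categories $\langle s\rangle$, $s\in S_n$. For $n=0$ this follows from Lemma 3.3.

Assume it for $n$, and let $\mathcal H$ be generated by $S_n\setminus\mathcal C$. The only Fibonacci objects of $\mathcal H$ are these generators. Every nontrivial subcategory of $\mathcal C$ or $\mathcal D$ contains a Fibonacci object. So
$$\mathcal H\cap\mathcal C=\mathrm{Vec},$$
and Lemmas 3.3 and 5.2 apply. For the same reason $T(\mathcal H)\cap\mathcal D=\mathrm{Vec}$. Hence $\mathcal H\boxtimes\mathcal C$ and $T(\mathcal H)\boxtimes\mathcal D$ embed in $\mathcal E$. This proves the claim for $n+1$.

The sets $S_n$ stabilize at a finite set $S$ with $|S|=2+|S\setminus\mathcal C|$. So $a_1,a_2\in S$, and $S$ generates
$$\mathcal B=\mathcal H\boxtimes\mathcal C=T(\mathcal H)\boxtimes\mathcal D .$$
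As in Proposition 6.2, $\mathcal B=\mathcal E_{\rm ad}$. As in §6.3, the bimodule functor $\mathcal H\boxtimes\mathcal M\to\mathcal E_1$ is an equivalence.

The set $S$ consists of two $T$-chains, starting at $c_1,c_2$ and ending at $a_1,a_2$ in some order. Let $p,q$ be their lengths, and now put $m=p+q$. The categories $\langle s\rangle$ are equivalent along each chain. Also $X$ is a link from $\langle a_1\rangle$ to both $\langle c_1\rangle$ and $\langle c_2\rangle$. So they are all equivalent to one Fibonacci category, and $\mathcal B\simeq\mathrm{Fib}^{\boxtimes m}$.

**The bimodule.** We have $Z(\mathcal B)=\mathrm{Fib}_+^{\boxtimes m}\boxtimes\mathrm{Fib}_-^{\boxtimes m}$, where $\mathrm{Fib}_\pm$ carry the two inequivalent braidings. A braided autoequivalence permutes the Fibonacci objects of each sign. It is determined by these permutations, because $\mathrm{Fib}$ has no nontrivial tensor autoequivalence and half-braidings between factors are unique. So $\mathrm{BrPic}(\mathcal B)$ is the product of two symmetric groups on $m$ letters.

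Both permutations attached to $\mathcal E_1=\mathcal H\boxtimes\mathcal M$ extend $T$ by a bijection $\{a_1,a_2\}\to\{c_1,c_2\}$. The two bijections differ. Otherwise $\mathcal M$ would come from a tensor equivalence $\mathcal C\simeq\mathcal D$ and would have rank four.

So one permutation closes each chain into a cycle, and the other joins the chains into a single cycle. This is the pair in Theorem A(3), and its order is $\mathrm{lcm}(p,q,m)$. Since $Z(\mathcal B)$ has no nontrivial invertible objects, (P4) gives existence and uniqueness up to a twist.

**The converse.** Given $p$ and $q$, form $\mathcal H\boxtimes\mathcal M$ from two chains of these lengths and a bimodule $\mathcal M$ of type $D_6$. Exchanging $c_1$ and $c_2$ in $\mathcal M$ exchanges the two permutations. Galois conjugation supplies both Fibonacci categories.

In any resulting extension, $X\in\mathcal M$ has dimension $2\cos(\pi/10)$. The subcategory $\langle X\rangle$ contains $c_1,c_2$, and it contains $T(s)\le\bar XsX$ whenever it contains $s\in S\setminus\mathcal C$. So it contains the whole trivial component. As $X$ has degree one, it generates the extension. This completes the proof of Theorem A. ∎

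## References

[BN] A. Bruguières, S. Natale, *Exact sequences of tensor categories*, Int. Math. Res. Not. (2011).

[DGNO] V. Drinfeld, S. Gelaki, D. Nikshych, V. Ostrik, *Group-theoretical properties of nilpotent modular categories*, arXiv:0704.0195.

[EGNO] P. Etingof, S. Gelaki, D. Nikshych, V. Ostrik, *Tensor Categories*, AMS, 2015.

[EM1] C. Edie-Michell, *Classifying fusion categories ⊗-generated by an object of small Frobenius–Perron dimension*, Selecta Math. 26 (2020); arXiv:1810.05717.

[EM2] C. Edie-Michell, *A complete classification of unitary fusion categories tensor generated by an object of dimension $\frac{1+\sqrt5}{2}$*, Int. Math. Res. Not. (2022); arXiv:1904.08909.

[ENO1] P. Etingof, D. Nikshych, V. Ostrik, *On fusion categories*, Ann. of Math. 162 (2005).

[ENO2] P. Etingof, D. Nikshych, V. Ostrik, *Fusion categories and homotopy theory*, Quantum Topol. 1 (2010).

[ENO3] P. Etingof, D. Nikshych, V. Ostrik, *Twisted Deligne products of semisimple tensor categories*, arXiv:2607.19560.

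[FK] J. Fröhlich, T. Kerler, *Quantum Groups, Quantum Categories and Quantum Field Theory*, Lecture Notes in Math. 1542, Springer, 1993.

[HL1] H. He, Z. Liu, *Finite composites of the Fibonacci category with pointed fusion categories*, arXiv:2610.41891.

[HL2] H. He, Z. Liu, *Coxeter rigidity and ADE classification of Fibonacci-generated tensor categories*, arXiv:2610.41811.

[I] M. Izumi, *Application of fusion rules to classification of subfactors*, Publ. RIMS 27 (1991).

[IMP] M. Izumi, S. Morrison, D. Penneys, *Fusion categories between $\mathcal C\boxtimes\mathcal D$ and $\mathcal C*\mathcal D$*, arXiv:1308.5723.

[L] Z. Liu, *Composed inclusions of $A_3$ and $A_4$ subfactors*, Adv. Math. 279 (2015).

[O] V. Ostrik, *Fusion categories of rank 2*, Math. Res. Lett. 10 (2003).
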